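\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\SG}{\mathsf{G}}
\newcommand{\SV}{\mathsf{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PW}{\mathbb{P}_{\mathrm{W}}}
\newcommand{\EW}{\mathbb{E}_{\mathrm{W}}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\cl}{\widetilde{c}}

\title{The tree behind the forest, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Rey relates random rooted spanning forests to random spanning
trees through the Doob transform. The two models have the same partition
function, and the edge probabilities of both are determinants built from the
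potential of a single killed random walk. We give a short, self-contained
proof of this theorem, which is the same for finite and infinite graphs. It
rests on one observation: raising the weight of an edge tilts the law of the
output of Wilson's algorithm, and performs one step of Gaussian elimination on
the transfer current operator. We use neither the matrix-tree theorem nor any
approximation by finite graphs.
\end{abstract}

\section{Introduction}

Let $\SG$ be a connected, locally finite graph with vertex set $\SV$. Its
directed edges carry conductances $c_{(x,y)}>0$, which need not be symmetric,
and its vertices carry masses $m(x)\geq 0$, not all zero. In a \emph{rooted
spanning forest} (RSF), each vertex either points to a neighbour or is a root,
and the pointers form no cycle. A \emph{rooted spanning tree} (RST) has a
single, prescribed root. On a finite graph the \emph{partition functions} are
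\[
 Z_{\mathrm{RSF}}(\SG,c,m)=\sum_F\ \prod_{e\in F}c_e
 \prod_{x\text{ root of }F}m(x),
 \qquad
 Z^r_{\mathrm{RST}}(\SG,c)=\sum_{T\text{ rooted at }r}\ \prod_{e\in T}c_e ,
\]
and the \emph{Boltzmann measures} give each configuration a probability
proportional to its term in the sum. On an infinite graph, the models are
defined by Wilson's algorithm \cite{Wilson,BLPS}.

The RSF model goes with the \emph{killed random walk} $S^\kk$. Writing
$c^\kk(x)=m(x)+\sum_{y\in\SV}c_{(x,y)}$, this walk steps from $x$ to $y$ with
probability $c_{(x,y)}/c^\kk(x)$ and dies with probability $m(x)/c^\kk(x)$.
Its \emph{potential} $V^\kk(x,y)$ is the mean number of visits to $y$ starting
from $x$. If $\lambda>0$ is massive harmonic, the \emph{Doob transform}
removes the masses and replaces the conductances by
$\cl_{(x,y)}=c_{(x,y)}\lambda(y)/\lambda(x)$.

\subsection{The result}

A random set of edges \emph{satisfies the transfer current theorem} with
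weights $a$ and operator $H$ if, for all distinct edges $e_1,\dots,e_k$,
\begin{equation}\label{eq:tct}
 \PP(e_1,\dots,e_k\text{ are present})
 =\det\big(H_{e_i,e_j}\big)_{1\leq i,j\leq k}\ \prod_{i=1}^k a_{e_i}.
\end{equation}
We prove the following theorem of Rey \cite[Theorems 1.1 and 3.1]{Rey}. A
finite $\SG$ is understood as a subgraph of a larger graph, and $\SG^o$ is
obtained by merging the outside vertices into one root $o$. For infinite
$\SG$, we set $\SG^o=\SG$. The complete statement is Theorem~\ref{thm:main}.

\begin{Thm}[Rey]\label{thm:intro}
The RSF model on $\SG$ weighted by $(c,m)$ and the RST model on $\SG^o$
weighted by $\cl$ satisfy the transfer current theorem. For $e=(w,x)$ and
$f=(y,z)$, their respective operators are
\begin{equation}\label{eq:operators}
 H^\kk_{e,f}=\frac{V^\kk(w,y)}{c^\kk(y)}-\frac{V^\kk(x,y)}{c^\kk(y)},
 \qquad
 \widetilde H_{e,f}
 =\frac{\lambda(y)}{\lambda(w)}\frac{V^\kk(w,y)}{c^\kk(y)}
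 -\frac{\lambda(y)}{\lambda(x)}\frac{V^\kk(x,y)}{c^\kk(y)} .
\end{equation}
If $\SG$ is finite, then
$Z_{\mathrm{RSF}}(\SG,c,m)=Z^o_{\mathrm{RST}}(\SG^o,\cl)$.
\end{Thm}

The proof in \cite{Rey} ends with a short computation of the potential of the
Doob transform, which we keep. Its length lies in the results to which that
computation is applied:
\begin{itemize}
\item the directed matrix-tree theorem;
\item Wilson's theorem that his algorithm samples the Boltzmann measure;
\item Chang's transfer current theorem for finite directed graphs
 \cite[Theorem 5.2.3]{Chang} (see also \cite{AG});
\item two passages to the limit along finite subgraphs, one for walks that die,
 taken from \cite{Chang}, and one for walks that escape to infinity, adapted
 from \cite[Proposition 10.1]{LP}.
\end{itemize}
A second proof, in \cite[Section 4.2]{Rey}, goes through dimers and covers
finite planar graphs with symmetric conductances.

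We use none of these results. Once Wilson's measure is known to be well
defined, we may start the algorithm at the tail of any given edge. The Markov
property then shows what happens when the weight of that edge is raised
(Proposition~\ref{prop:edge}), and \eqref{eq:tct} follows by induction on $k$.
It does not matter whether the graph is finite, or whether the walks die. The
partition functions are read from \eqref{eq:tct} by listing all the edges of a
tree.

Several ideas come from earlier work. The induction is modelled on the proofs
for symmetric conductances in \cite{BP} and \cite[Section 4.2]{LP}, where an
edge is contracted. Contraction amounts to an infinite weight, and a finite
increase has the advantage that the pivot never vanishes. Varying the weights
to obtain generating functions is standard on finite graphs, see for instance
\cite{LeJan}. The last-exit decomposition of Wilson's algorithm, and its use to
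count trees, are due to Lawler \cite{Lawler} and Marchal \cite{Marchal}; see
also \cite{KRS}. Our contribution is to derive the effect of changing a weight
directly from the algorithm, so that the induction runs on the infinite graph
itself.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} defines Wilson's measure and checks that it is
 well defined.
\item Section~\ref{sec:edge} contains the one-edge computation and the
 induction.
\item Section~\ref{sec:doob} applies them to the killed walk and to its Doob
 transform.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{First definitions}

\paragraph{Networks.}
A \emph{network} consists of a finite or countable set $\SV$, a root
$\partial\notin\SV$, and directed edges $e=(e^-,e^+)$ with $e^-\in\SV$ and
$e^+\in\SV\cup\{\partial\}$, carrying weights $a_e>0$. Each $x\in\SV$ has a
finite, non-empty set of outgoing edges, of total weight $a(x)$. Loops are
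allowed, and there may be no edge to $\partial$. A \emph{spanning tree} is a
set of edges that has no cycle and contains exactly one edge out of each
$x\in\SV$. As in \cite{Rey}, it need not be connected when $\SV$ is infinite.

\paragraph{Random walks and potentials.}
The walk $S$ leaves $x$ through $e$ with probability $a_e/a(x)$, and stops at
$\partial$. Let $\tau(x)=\inf\{n\geq0:S_n=x\}$. The network is
\emph{transient} if, for each $x\in\SV$, the walk from $x$ has a positive
probability of never returning. Equivalently, from any starting point, each
vertex of $\SV$ is almost surely visited finitely often. This is also
equivalent to the finiteness of the \emph{Green function}
\[
 G(u,z)=\frac1{a(z)}\sum_{n\geq0}\PP_u(S_n=z),
 \qquad u\in\SV\cup\{\partial\},\ z\in\SV .
\]
Note that $G(\partial,z)=0$. The \emph{transfer current operator} of a
transient network is
\[
 H_{f,g}=G(f^-,g^-)-G(f^+,g^-).
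\]
The Markov property, at time $\tau(x)$ and at time $1$ respectively, gives for
$x\in\SV$
\begin{align}
 G(u,x)&=\PP_u\big(\tau(x)<\infty\big)\,G(x,x),\label{eq:hit}\\
 \sum_{f:\,f^-=x}a_f\,H_{f,g}&=\one_{\{g^-=x\}}.\label{eq:step}
\end{align}

\subsection{Wilson's algorithm}

Take a transient network and an enumeration $v_1,v_2,\dots$ of $\SV$. At stage
$j$, run a new walk from $v_j$ until it reaches $\partial$ or an earlier
branch. This may happen at once, or never. Erase each cycle as soon as it is
closed. By transience, the steps that are never erased form a finite or
infinite self-avoiding path, the $j$-th \emph{branch}. The union $\TT$ of the
branches is a spanning tree, and its law $\PW$ is \emph{Wilson's measure}.

This definition presupposes the following known fact. On infinite graphs it is
usually deduced from the finite case by a limit, so we include a direct proof.
It uses the stacks of \cite{DF,Wilson} and a counting argument like the one
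given for rotor walks by Kager and Levine \cite[Theorem 2]{KL}.

\begin{Lem}\label{lem:order}
The measure $\PW$ does not depend on the enumeration.
\end{Lem}

\begin{proof}
Attach to each $x\in\SV$ a stack of outgoing edges $\xi_x(1),\xi_x(2),\dots$,
all entries being independent and distributed as a step from $x$. Run the
algorithm so that the $n$-th departure from $x$, counted over all stages, uses
$\xi_x(n)$. After each step, the unread entries form a copy of the initial
stacks, independent of the past. This remains true at the end of an infinite
walk, since by transience each stack eventually stops changing. Hence the
output $\TT$ has law $\PW$.

A vertex $v_j$ is left only during the first $j$ stages, so each stack is read
finitely often. If $n(x)+1$ entries are read at $x$, the first $n(x)$ are
erased and the last one belongs to $\TT$. Entries are erased in whole cycles,
so exactly $n(x)$ erased entries point to $x$.

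Make a second run with the same stacks and another enumeration. Suppose that
it erases an entry which the first run does not erase, and stop it just after
the first cycle for which this happens. The entries erased so far by the second
run only are then the edges $\xi_x(n(x)+1)$ of $\TT$, for $x$ in some finite
non-empty set $B$. For $x\in B$, the second run has erased $n(x)+1$ entries
leaving $x$, and therefore $n(x)+1$ entries pointing to $x$. At least one of
the latter is not erased by the first run, so it is an edge of $\TT$ starting
in $B$. Thus every vertex of $B$ has a $\TT$-predecessor in $B$, and $\TT$
contains a cycle, which is impossible. By symmetry the two runs erase the same
entries, so they have the same output.
\end{proof}

\section{From one edge to the transfer current theorem}\label{sec:edge}

In this section the network is transient, and finite or infinite. For an edge
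$e$, we write
\[
 \eta_e=\one_{\{e\in\TT\}}/a_e .
\]

\subsection{Raising the weight of one edge}

Fix an edge $e=(x,y)$ and $s\geq0$. Primes refer to the network in which $a_e$
is replaced by $a_e+s$.

\begin{Prop}\label{prop:edge}
We have $\EW[\eta_e]=H_{e,e}$, and in particular $H_{e,e}\geq0$. The new
network is transient, and for all edges $f,g$,
\begin{equation}\label{eq:update}
 \frac{d\PW'}{d\PW}=\frac{1+s\,\eta_e}{1+sH_{e,e}},
 \qquad
 H'_{f,g}=H_{f,g}-\frac{s\,H_{f,e}\,H_{e,g}}{1+sH_{e,e}} .
\end{equation}
\end{Prop}

\begin{proof}
A walk stopped at $\tau(x)$ has the same law in both networks. Hence the new
walk still has a positive probability of never returning to $x$. Its visits to
$x$ therefore cut it into finitely many pieces, each of which is an old walk
stopped at $\tau(x)$. This proves transience.

\emph{The measure.} By Lemma~\ref{lem:order}, we may take $v_1=x$ in both
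networks. Everything that the first walk does before its last visit to $x$ is
erased, and its last step out of $x$ belongs to $\TT$. Let $f$ be an edge out
of $x$, and let $A$ be a measurable set of trajectories from $f^+$ that avoid
$x$. The probability that this last step is $f$, and that the rest of the walk
lies in $A$, equals
\begin{equation}\label{eq:last}
 \sum_{n\geq0}\PP_x(S_n=x)\,\frac{a_f}{a(x)}\,\PP_{f^+}(S\in A)
 =G(x,x)\,a_f\,\PP_{f^+}(S\in A).
\end{equation}
Taking $f=e$ and using \eqref{eq:hit}, we get
$\EW[\eta_e]=G(x,x)\,\PP_y(\tau(x)=\infty)=H_{e,e}$.

In the new network, \eqref{eq:last} is multiplied by the constant
$G'(x,x)/G(x,x)$ and by $a'_f/a_f=1+s\eta_e$. The later walks never leave $x$,
so their law given the first branch is unchanged. Thus $d\PW'/d\PW$ is
proportional to $1+s\eta_e$, whose mean is $1+sH_{e,e}$.

\emph{The operator.} Let $z=g^-$. For every $u$,
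\[
 G'(u,z)-G(u,z)=\PP_u\big(\tau(x)<\infty\big)\,\big(G'(x,z)-G(x,z)\big).
\]
For $z=x$ this is \eqref{eq:hit}. For $z\neq x$ it holds because $a'(z)=a(z)$
and the visits to $z$ before $\tau(x)$ cancel. By \eqref{eq:hit} again, the
right-hand side is $\beta\,G(u,x)$, with $\beta$ independent of $u$. Hence
\[
 H'_{f,g}=H_{f,g}+\beta H_{f,e}\qquad\text{for all }f .
\]
To find $\beta$, subtract \eqref{eq:step} for the old network from
\eqref{eq:step} for the new one:
\[
 0=\beta\sum_{f:\,f^-=x}a_fH_{f,e}+sH'_{e,g}
  =\beta+s\,(H_{e,g}+\beta H_{e,e}).
\]
So $\beta=-sH_{e,g}/(1+sH_{e,e})$.
\end{proof}

\subsection{Edge probabilities and partition function}

\begin{Thm}\label{thm:tct}
On every transient network, $\PW$ satisfies \eqref{eq:tct}.
\end{Thm}

\begin{proof}
We show by induction on $k$, for all transient networks at once, that
\begin{equation}\label{eq:gen}
 \EW\bigg[\prod_{i=1}^k(1+s_i\eta_{e_i})\bigg]
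 =\det\big(\delta_{ij}+s_iH_{e_i,e_j}\big)_{1\leq i,j\leq k}
\end{equation}
for distinct edges $e_1,\dots,e_k$ and $s_1,\dots,s_k\geq0$. Comparing the
coefficients of $s_1\cdots s_k$ then gives \eqref{eq:tct}.

For $k=0$ both sides are $1$. For $k\geq1$, raise the weight of $e_1$ by
$s_1$, which does not change the functions $\eta_{e_i}$ for $i\geq2$. By the
first identity in \eqref{eq:update} and the induction hypothesis, the left-hand
side of \eqref{eq:gen} is
\[
 (1+s_1H_{e_1,e_1})\ \EW'\bigg[\prod_{i=2}^k(1+s_i\eta_{e_i})\bigg]
 =(1+s_1H_{e_1,e_1})\,
 \det\big(\delta_{ij}+s_iH'_{e_i,e_j}\big)_{2\leq i,j\leq k}.
\]
On the right-hand side of \eqref{eq:gen}, use the first row to clear the first
column below the pivot $1+s_1H_{e_1,e_1}\geq1$. By the second identity in
\eqref{eq:update}, the entries with $i,j\geq2$ become
$\delta_{ij}+s_iH'_{e_i,e_j}$, so the two sides agree.
\end{proof}

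\begin{Cor}\label{cor:finite}
If $\SV$ is finite, then $\PW$ is the Boltzmann measure on spanning trees, and
the partition function $\sum_T\prod_{e\in T}a_e$ equals $1/\det G$, where
$G=(G(u,z))_{u,z\in\SV}$.
\end{Cor}

\begin{proof}
Let $T$ be a spanning tree, and let $e_x$ be its edge out of $x$. Then
$(H_{e_x,e_z})_{x,z\in\SV}=(I-N)G$, where $N(x,u)=\one_{\{e_x^+=u\}}$ for
$x,u\in\SV$. As $T$ has no cycle, $N$ is nilpotent and $\det(I-N)=1$. So
\eqref{eq:tct} reads $\PW(\TT=T)=\det G\,\prod_{e\in T}a_e$, and these
probabilities sum to $1$.
\end{proof}

\section{From the forest to the tree}\label{sec:doob}

\subsection{The two models}

Let $\SG^\infty$ be a connected, locally finite graph with vertex set
$\SV^\infty$, positive conductances $c$ on its directed edges, and masses
$m^\infty\geq0$. We put $c_{(x,y)}=0$ if $(x,y)$ is not an edge. Let $\SG$ be
a connected induced subgraph with vertex set $\SV$. For $x\in\SV$, the mass
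with \emph{wired boundary conditions} and the total conductance are
\[
 m(x)=m^\infty(x)+\sum_{y\notin\SV}c_{(x,y)},
 \qquad
 c^\kk(x)=m(x)+\sum_{y\in\SV}c_{(x,y)} .
\]
We assume that $m\neq0$. This holds in both settings of \cite{Rey}:
\begin{itemize}
\item \emph{the infinite case}, where $\SV=\SV^\infty$ is infinite and $S^\kk$
 dies almost surely;
\item \emph{the finite case}, where $\SV$ is a finite proper subset of
 $\SV^\infty$.
\end{itemize}
Let $\lambda:\SV^\infty\to(0,\infty)$ be \emph{massive harmonic} on $\SV$, that
is,
\begin{equation}\label{eq:harmonic}
 \sum_{y\in\SV^\infty}c_{(x,y)}\lambda(y)=c^\kk(x)\lambda(x)
 \qquad\text{for all }x\in\SV .
\end{equation}
We consider two networks on $\SV$.

\paragraph{The forest.}
The network $\SG^\rho$ has root $\rho$, weights $c$ on the edges of $\SG$, and
an edge $(x,\rho)$ of weight $m(x)$ whenever $m(x)>0$. Its walk is $S^\kk$.
Reading an edge $(x,\rho)$ as ``$x$ is a root'' identifies its spanning trees
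with the RSF of $\SG$ whose roots have positive mass, and this preserves
weights.

\paragraph{The tree.}
The network $\SG^o$ has root $o$, weights
$\cl_{(x,y)}=c_{(x,y)}\lambda(y)/\lambda(x)$ on the edges of $\SG$, and an edge
$(x,o)$ of weight $\sum_{y\notin\SV}\cl_{(x,y)}$ whenever this sum is positive.
Its walk $\widetilde S$ is the Doob transform of $S^\kk$. In the infinite case
no edge leads to $o$.

\subsection{Statement and proof of the theorem}

\begin{Thm}\label{thm:main}
The networks $\SG^\rho$ and $\SG^o$ are transient. Their Wilson measures
satisfy the transfer current theorem, with their respective weights and with
the operators $H^\kk$ and $\widetilde H$ of \eqref{eq:operators}. There, a term
containing $V^\kk(\rho,\cdot)$ or $V^\kk(o,\cdot)$ is read as $0$. If $\SG$ is
finite, these measures are the Boltzmann measures, and
\[
 Z_{\mathrm{RSF}}(\SG,c,m)=Z^\rho_{\mathrm{RST}}(\SG^\rho)
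 =Z^o_{\mathrm{RST}}(\SG^o,\cl).
\]
\end{Thm}

\begin{proof}
Since $\SG$ is connected and $m\neq0$, every vertex is joined to $\rho$ by a
self-avoiding path. So $\SG^\rho$ is transient, with Green function
$G^\kk(u,z)=V^\kk(u,z)/c^\kk(z)$.

By \eqref{eq:harmonic}, the total weight at $x$ is $c^\kk(x)$ in both networks.
The probability that $\widetilde S$ follows a given path in $\SG$ from $u$ to
$z$ is therefore $\lambda(z)/\lambda(u)$ times the probability that $S^\kk$
does. Summing over paths,
\[
 \widetilde G(u,z)=\frac{\lambda(z)}{\lambda(u)}\,G^\kk(u,z)<\infty,
 \qquad u,z\in\SV .
\]
Thus $\SG^o$ is transient, and Theorem~\ref{thm:tct}, applied to the two
networks, gives the operators \eqref{eq:operators}. If $\SG$ is finite, the
matrices $\widetilde G$ and $G^\kk$ are conjugate. They have the same
determinant, and Corollary~\ref{cor:finite} gives the remaining assertions.
\end{proof}

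\begin{Rem}
\leavevmode
\begin{itemize}
\item In \cite[Theorem 1.1]{Rey} the graph has no loop, and $c^\kk(y)$ appears
 as the diagonal entry $\Delta^\kk(y,y)$ of the massive Laplacian.
\item The statement of \cite[Theorem 3.1]{Rey} also allows edges leaving the
 root, with the convention $V^\kk(\cdot,\rho)=V^\kk(\cdot,o)=0$. Such an edge
 is never in the tree and its column in the operator is zero, so both sides of
 \eqref{eq:tct} vanish.
\item In the infinite case, \cite{Rey} assumes that the total conductances are
 bounded and that $S^\kk$ dies almost surely. The proof above only needs
 $m\neq0$.
\end{itemize}
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AG} L.~Avena and A.~Gaudilli\`ere, A proof of the transfer-current
theorem in absence of reversibility, \emph{Statist. Probab. Lett.} 142 (2018),
17--22.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, Uniform
spanning forests, \emph{Ann. Probab.} 29 (2001), 1--65.

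\bibitem{BP} R.~Burton and R.~Pemantle, Local characteristics, entropy and
limit theorems for spanning trees and domino tilings via transfer-impedances,
\emph{Ann. Probab.} 21 (1993), 1329--1371.

\bibitem{Chang} Y.~Chang, \emph{Contribution \`a l'\'etude des lacets
markoviens}, PhD thesis, Universit\'e Paris-Sud, 2013.

\bibitem{DF} P.~Diaconis and W.~Fulton, A growth model, a game, an algebra,
Lagrange inversion, and characteristic classes, \emph{Rend. Sem. Mat. Univ.
Politec. Torino} 49 (1991), 95--119.

\bibitem{KL} W.~Kager and L.~Levine, Rotor-router aggregation on the layered
square lattice, \emph{Electron. J. Combin.} 17 (2010); arXiv:1003.4017.

\bibitem{KRS} M.~J.~Kozdron, L.~M.~Richards and D.~W.~Stroock, Determinants,
their applications to Markov processes, and a random walk proof of Kirchhoff's
matrix tree theorem, arXiv:1306.2059.

\bibitem{Lawler} G.~F.~Lawler, Loop-erased random walk, in \emph{Perplexing
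Problems in Probability}, Birkh\"auser, 1999, 197--217.

\bibitem{LeJan} Y.~Le~Jan, \emph{Markov Paths, Loops and Fields}, Lecture Notes
in Mathematics 2026, Springer, 2011; arXiv:0808.2303.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks},
Cambridge University Press, 2016.

\bibitem{Marchal} P.~Marchal, Loop-erased random walks, spanning trees and
Hamiltonian cycles, \emph{Electron. Commun. Probab.} 5 (2000), 39--50.

\bibitem{Rey} L.~Rey, The Doob transform and the tree behind the forest, with
application to near-critical dimers, arXiv:2401.13599.

\bibitem{Wilson} D.~B.~Wilson, Generating random spanning trees more quickly
than the cover time, \emph{Proc. 28th ACM Symposium on Theory of Computing}
(1996), 296--303.

\end{thebibliography}
\end{document}
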